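\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Locking of dipole oscillations in a trapped two-component Fermi gas: sharp kinetic threshold and its low-temperature law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two fermion clouds whose trap frequencies differ by a small amount $\delta\omega$, using the linearized quantum Boltzmann equation without a moment closure. We prove that at every temperature there is a unique quantum collision rate $\Gamma_c$ at which a frequency-locked mode appears, and that this threshold is an exceptional point. It lies between two fixed multiples of $\delta\omega\min(1,T/T_F)$. The decrease on cooling that Toschi {\it et al.} found numerically down to $0.2\,T_F$ therefore continues all the way to zero. We also prove that the drag per collision grows strictly on cooling at all temperatures. In the degenerate limit we obtain $\Gamma_c=A\,\delta\omega\,T/T_F$ with $4.80<A<4.88$, which excludes the value $4.5$ given by the method of moments.
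\end{abstract}
\maketitle

Experiments on two spin states of $^{40}$K in slightly different traps~\cite{jila}, and more recently on a Dy--K mixture~\cite{ye}, have followed the dipole modes of two fermion clouds across the onset of hydrodynamics. When collisions are rare, each cloud oscillates at its own frequency. When they are frequent, the clouds lock into a common oscillation.

Toschi, Vignolo, Succi and Tosi simulated this transition for $0.2\le T/T_F\le1$~\cite{toschi}. They found that locking occurs at a lower Pauli-blocked collision rate $\Gamma_q$ when the gas is colder, and a three-dimensional simulation confirmed the trend~\cite{toschi2}. Analytical treatments retain only the position and momentum of each cloud~\cite{vichi,chiacchiera,bamler,ye}. In this method of moments, Bamler and Rosch obtained the friction and mean-field coefficients at all temperatures~\cite{bamler}. They also noted that infinitely many other modes oscillate at the trap frequency. At locking these modes relax on the same time scale as the dipole mode, so no small parameter justifies dropping them. Spin drag has been treated beyond moments for a classical gas in equal traps~\cite{goulko}, but we know of no such treatment of locking.

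In this Letter we keep all the resonant modes. We reduce locking to a condition on one self-adjoint operator, and from it we derive the existence and uniqueness of the threshold, its scaling at all temperatures, and its degenerate value to within one percent. The reduction is of the Birman--Schwinger type and resembles the eigenvalue test for the $H_\infty$ norm in control theory~\cite{control}. At low temperature we use the classic mapping of the Fermi-liquid collision integral onto a Schr\"odinger operator~\cite{brooker}, which has also been applied to the dynamics of uniform systems~\cite{uniform}.

\paragraph*{The model and its reduction.}
We set $\hbar=m=k_B=1$. Each component has $N$ atoms in an axially symmetric harmonic trap. The axial frequencies are $\omega\pm\Delta$, so that $\delta\omega=2\Delta$. The radial frequencies equal $\omega_\perp$ up to $O(\Delta)$, with $\omega_\perp/\omega$ irrational, and $T_F=(6N\omega\omega_\perp^2)^{1/3}$. Unlike atoms collide with cross section $4\pi a^2$.

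We work to leading order in $\Delta/\omega$ and $\Gamma_q/\omega$, with $\Gamma_q/\Delta$ arbitrary. We omit the mean field, which shifts frequencies by an amount of order $k_Fa\,\omega$~\cite{bamler}. This shift is negligible for large clouds, since $k_Fa\propto N^{-1/6}$ at fixed $\Gamma_q/\omega$ and $T/T_F$.

Let $V$ be the mean trap potential, $\epsilon=p^2/2$, $y=\mu/T$ and $\xi=(\epsilon+V)/T-y$. Put $f=1/(e^\xi+1)$ and $g=\sqrt{f(1-f)}=1/[2\cosh(\xi/2)]$. We write the distributions as $f+g^2\phi^{(j)}$ and use the norm $\|\phi\|^2=\int g^2|\phi|^2d^3r\,d^3p/(2\pi)^3$. On the energy shell $f_1f_2(1-f_3)(1-f_4)=g_1g_2g_3g_4$, so collisions $12\to34$ occur in equilibrium at the rate
\begin{multline}
dW=\frac{2\pi(4\pi a)^2}{(2\pi)^9}\,g_1g_2g_3g_4\,
\delta({\bf p}_1+{\bf p}_2-{\bf p}_3-{\bf p}_4)\\
\times\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,d^3r\prod_i d^3p_i .
\end{multline}
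The quantum collision rate per atom is $\Gamma_q=N^{-1}\int dW$.

The linearized collision operator has the quadratic form $\frac12\int dW|\phi^{(1)}_1+\phi^{(2)}_2-\phi^{(1)}_3-\phi^{(2)}_4|^2$. It acts as $C$ on the in-phase part $u=(\phi^{(1)}+\phi^{(2)})/\sqrt2$ and as $C+2D$ on the out-of-phase part $v=(\phi^{(1)}-\phi^{(2)})/\sqrt2$, where
\begin{align}
\langle\phi,C\phi\rangle&=\tfrac14\int dW\,|\phi_1+\phi_2-\phi_3-\phi_4|^2,\\
\langle\phi,D\phi\rangle&=\tfrac12\int dW\,(\phi_1-\phi_3)^*(\phi_4-\phi_2).
\end{align}

The perturbations that stream freely at frequency $\omega$ satisfy $({\bf p}\cdot\nabla_{\bf r}-\nabla V\cdot\nabla_{\bf p})\phi=i\omega\phi$. They form an infinite-dimensional space ${\cal R}$. Its elements are the normalized dipole mode
\[
\phi_0=(p_z+i\omega z)/\sqrt{2NT}
\]
times any function of the axial energy and of the transverse constants of motion. First-order degenerate perturbation theory restricts the two forms to ${\cal R}$. There, in the action-angle variables of each component, the detuning acts as $\pm i\Delta$. After removing the factor $e^{-i\omega t}$ we obtain
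\begin{equation}
\partial_t\binom uv=-{\cal A}\binom uv,\qquad
{\cal A}=\begin{pmatrix}C&i\Delta\\ i\Delta&C+2D\end{pmatrix}.
\label{env}
\end{equation}
We take $u$ and $v$ in the smallest closed subspace ${\cal H}\subset{\cal R}$ that contains $\phi_0$ and is invariant under $C$ and $D$. Nothing else is excited by displacing the clouds. All our results concern Eq.~(\ref{env}).

A {\it locked mode} is an eigenvector of ${\cal A}$ with a real eigenvalue $\lambda$. It oscillates at the mean frequency $\omega$ and decays at the rate $\lambda$. Momentum conservation gives $C\phi_0=0$, hence $\lambda\langle\phi_0,u\rangle=i\Delta\langle\phi_0,v\rangle$. The two centers of mass therefore move with equal amplitudes and a fixed phase lag $2\arctan(\lambda/\Delta)$.

We need three properties of the drag operator $D$. First, $D\ge0$, as in the theory of Coulomb drag~\cite{drag}. Indeed, at fixed ${\bf r}$, momentum transfer ${\bf q}={\bf p}_1-{\bf p}_3={\bf p}_4-{\bf p}_2$ and energy transfer, the integrals over the pairs $(1,3)$ and $(4,2)$ are complex conjugates.

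Second, $D$ has an explicit bound. We have $\int d\Omega_1d\Omega_3\,\delta({\bf p}_1-{\bf p}_3-{\bf q})=2\pi/(p_1p_3q)$ for $|p_1-p_3|<q<p_1+p_3$, and likewise for the pair $(2,4)$. These two intervals of $q$ are nested, because their end points have the same product. The inner one belongs to the pair containing the smallest momentum $p_{\min}$, and has length $2p_{\min}$. Integrating over directions thus gives
\begin{equation}
dW=\frac{a^2}{\pi^3}g_1g_2g_3g_4\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,d^3r\,dq\prod_id\epsilon_i,
\label{dW}
\end{equation}
with $q$ in the inner interval. Define $L_{1j}$ by the form $\int dW\phi_1^*\phi_j$. Since $L_{14}=L_{13}$,
\begin{equation}
C=L_{11}+L_{12}-2L_{13},\qquad D=L_{13}-L_{12}.
\label{L}
\end{equation}
As operators on $\chi=g\phi$, both $L_{12}$ and $L_{13}$ have positive symmetric kernels at fixed ${\bf r}$. Their row sums are $(4a^2/\pi)\int d\epsilon\,d\epsilon'\,gg'\,p_{\min}/p_1$, the integral running over the two remaining states. Since $\int g\,d\epsilon\le2T\arctan e^{y/2}$, the Schur test gives
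\begin{equation}
\|D\|\le\frac{32}{\pi}a^2T^2\arctan^2(e^{y/2}).
\label{schur}
\end{equation}

Third, $D$ is compact on ${\cal R}$. The kernels are continuous apart from an integrable $1/q$ singularity, and the row sums vanish as $r+p_1\to\infty$. So $D$ is a norm limit of finite sums of operators with kernels $b({\bf r})b_1({\bf p})b_2({\bf p}')$, all factors being smooth and compactly supported. For $\phi\in{\cal R}$ the function $\tilde\chi=\chi e^{-i\omega t}$ obeys $(\partial_t+{\bf p}\cdot\nabla_{\bf r})\tilde\chi=\nabla_{\bf p}\cdot(\tilde\chi\nabla V)$. The velocity-averaging lemma~\cite{dl} then bounds the local $H^{1/4}$ norm of $\int b_2\chi\,d^3p$ by a constant times $\|\phi\|$. Each approximating operator is therefore compact.

We now locate the locked modes. Put $K=(2D)^{1/2}$ and ${\cal A}={\cal A}_0+{\rm diag}(0,K^2)$. For real $\lambda$ the operator $\lambda-{\cal A}_0$ is invertible. An eigenvector of ${\cal A}$ has the form $(\lambda-{\cal A}_0)^{-1}(0,KX)$ with $X=Kv$, and the eigenvalue equation becomes $BX=X$, where
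\begin{equation}
B(\lambda,\Delta)=K\,\frac{\lambda-C}{(\lambda-C)^2+\Delta^2}\,K .
\label{B}
\end{equation}
This operator is self-adjoint, compact and norm-continuous, and it tends to zero in norm as $|\lambda|\to\infty$. Define
\[
\beta(\Delta)=\sup_{\lambda}\ \sup_{\|X\|=1}\langle X,B(\lambda,\Delta)X\rangle .
\]
By the intermediate value theorem, applied to the largest eigenvalue of $B$, a locked mode exists if and only if $\beta(\Delta)\ge1$.

The method of moments amounts to keeping only $\phi_0$ in Eq.~(\ref{env}). The eigenvalues are then $\gamma_0\pm(\gamma_0^2-\Delta^2)^{1/2}$, with
\begin{equation}
\gamma_0=\langle\phi_0,D\phi_0\rangle=\frac{\eta\,\Gamma_q}{4},\qquad
\eta=\frac{\langle q^2\rangle}{3T}.
\end{equation}
Here $\langle q^2\rangle$ is averaged with $dW$, and $\eta$ measures the drag per collision. This approximation places the threshold at $\Gamma_c^{(0)}=2\,\delta\omega/\eta$.

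\paragraph*{Results.}
({\it i}) {\it At every $T>0$ there is a rate $\Gamma_c$ such that a locked mode exists if and only if $\Gamma_q\ge\Gamma_c$. At $\Gamma_q=\Gamma_c$ its eigenvalue has a nontrivial Jordan block. The ratio $\Gamma_c/\delta\omega$ depends only on $T/T_F$.}

The operator $B$ is the Hermitian part of $K(\zeta-C)^{-1}K$ at $\zeta=\lambda+i\Delta$, so it is harmonic in $\zeta$. For $\tau>0$ the Poisson formula gives
\[
B(\lambda,\Delta+\tau)=\int\frac{dt}{\pi}\,\frac{\tau\,B(t,\Delta)}{(\lambda-t)^2+\tau^2}.
\]
Hence the continuous function $\beta$ is nonincreasing. It decreases strictly where it is positive, because $B(t,\Delta)\to0$ at large $|t|$. Equation~(\ref{B}) also gives $\beta\le\|D\|/\Delta$.

To see that $\beta$ exceeds 1 at small $\Delta$, take $X=K\phi_0/\sqrt{2\gamma_0}$ and
\[
F(\zeta)=\langle X,K(\zeta-C)^{-1}KX\rangle=\int\frac{d\rho(c)}{\zeta-c}.
\]
The positive measure $\rho$ has total mass $M\le2\|D\|$. Because $C\phi_0=0$, it has an atom of mass at least $2\gamma_0$ at $c=0$.

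Suppose that $\beta(\Delta)\le1$. Then $1-F$ lies in the first quadrant for ${\rm Im}\,\zeta>\Delta$. In that half plane $H=(1-F)^2-1$ has nonnegative imaginary part, and $H\simeq-2M/\zeta$ as $\zeta\to i\infty$. By the Herglotz representation, $H$ is the Cauchy transform of a positive measure of mass $2M$ on the line ${\rm Im}\,\zeta=\Delta$. Thus $|H(2i\Delta)|\le2M/\Delta$. At the same point the atom gives $|H|=|F||F-2|\ge({\rm Im}\,F)^2\ge\gamma_0^2/\Delta^2$. It follows that $\Delta\ge\gamma_0^2/2M$.

So $\beta(\Delta_c)=1$ has exactly one solution, locking occurs precisely for $\Delta\le\Delta_c$, and
\begin{equation}
\frac{\gamma_0^2}{4\|D\|}\le\Delta_c\le\|D\| .
\label{bounds}
\end{equation}
Rescaling each coordinate by its trap frequency removes the trap parameters from ${\cal R}$, $C$ and $D$. At fixed $T/T_F$, the quantities $C$, $D$ and $\Gamma_q$ are all proportional to $a^2T^2$. Hence $\Delta_c/\Gamma_q$ depends only on $T/T_F$, and the threshold is $\Gamma_c=\Gamma_q\Delta/\Delta_c$.

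At $\Delta=\Delta_c$ we have $B\le1$ for all $\lambda$. If $BX=X$ and $BX'=X'$ at some $\lambda$, maximality and polarization give $\langle X',\partial_\lambda B\,X\rangle=0$. Up to a sign, this is the scalar product of the left eigenvector $(\lambda-{\cal A}_0^\dagger)^{-1}(0,KX')$ with the right eigenvector $(\lambda-{\cal A}_0)^{-1}(0,KX)$. By the Fredholm alternative the right eigenvector lies in the range of ${\cal A}-\lambda$. The threshold is therefore an exceptional point.

({\it ii}) {\it The drag per collision $\eta$ decreases strictly with $T/T_F$, from $\eta\simeq4T_F/9T$ at low temperature to $4/3$ at high temperature. There is an absolute constant $\kappa$ such that, at all temperatures,}
\begin{equation}
\kappa^{-1}\le\Gamma_c/\Gamma_c^{(0)}\le4\kappa .
\label{compare}
\end{equation}
{\it Hence $\Gamma_c$ lies between two fixed positive multiples of $\delta\omega\min(1,T/T_F)$.}

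Let state 1 have the lowest energy, which is one of four equivalent cases. Write the total energies as $E_1=xT$, $E_3=(x+w)T$ and $E_4=(x+w')T$. By Eq.~(\ref{dW}), $q$ is uniform on $[p_3-p_1,p_3+p_1]$, with mean square $\frac43p_1^2+2wT$. The ${\bf r}$ integral carries the weight $p_1$. It yields the density of states $\int d^3r\,p_1/2\pi^2=3NE_1^2/T_F^3$, as in the theory of evaporation~\cite{luiten}, and it replaces $p_1^2$ by its mean $E_1$.

The integral of $g_1g_2g_3g_4$ over $w'>0$ equals $-\frac12\partial_\xi J^2$ at $\xi=x-y$, where
\begin{align}
J(\xi,w)&=\int_0^\infty g(\xi+t)\,g(\xi+w+t)\,dt\nonumber\\
&=\frac{1}{2\sinh(w/2)}\int_0^wf(\xi+t)\,dt .
\label{J}
\end{align}
An integration by parts in $x$ now gives
\begin{equation}
\begin{split}
\Gamma_q&=\frac{48a^2T^5}{\pi T_F^3}\int_0^\infty\!\!dx\int_0^\infty\!\!dw\;x\,J(x-y,w)^2,\\
\eta&=\tfrac23\langle x+w\rangle ,
\end{split}
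\label{eta}
\end{equation}
where the last average has the weight $xJ^2$.

We show that both terms of $\eta$ grow with $y$. Since $g$ is log-concave, so are $J$ and $G(\xi)=\int_0^\infty J^2dw$, by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave~\cite{prekopa}. The marginal weight of $x$ is $xG(x-y)$. Thus $\partial_y\langle x\rangle$ is the covariance of the nondecreasing functions $x$ and $-(G'/G)(x-y)$, and it is nonnegative.

For $\langle w\rangle$, note that $f(\xi+t)/f(\xi+w)$ increases strictly with $\xi$ when $t<w$, because $\ln f$ is strictly concave. The second line of Eq.~(\ref{J}) then gives $\partial_\xi\partial_w\ln J<0$. So the mean $\bar w(\xi)$ of $w$ at fixed $\xi$ is strictly decreasing. The marginal weight of $\xi$ is $(\xi+y)G(\xi)$ on $\xi>-y$. Therefore $\partial_y\langle w\rangle={\rm Cov}[\bar w(\xi),1/(\xi+y)]>0$. As $y$ decreases strictly with $T/T_F$, so does $\eta$.

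For $y\to-\infty$ we have $J\simeq e^{y-x-w/2}$ and $6e^y\simeq(T_F/T)^3$. This gives $\eta\to4/3$ and $\Gamma_q\simeq2a^2T^2e^y/\pi$. For $y\simeq T_F/T\to\infty$, $J$ tends to $w/[2\sinh(w/2)]$ well below $x=y$ and to zero well above it. This gives
\begin{equation}
\eta\simeq\frac{4T_F}{9T},\qquad\Gamma_q\simeq4\nu_0\frac{T}{T_F},\qquad\nu_0\equiv2\pi a^2T^2 .
\label{low}
\end{equation}
Both limits of $\gamma_0$ agree with Ref.~\cite{bamler}, whose friction rate is $2\gamma_0$.

The right side of Eq.~(\ref{schur}), divided by $\gamma_0$, is thus a continuous function of $y$ with limits 48 and 9 at $y\to\mp\infty$. Let $\kappa$ be its supremum, which is finite. Since $\Gamma_c/\Gamma_c^{(0)}=\gamma_0/\Delta_c$, Eq.~(\ref{bounds}) proves Eq.~(\ref{compare}).

This makes quantitative the explanation proposed in Ref.~\cite{toschi}. Each collision that survives Pauli blocking transfers a momentum of order $p_F$, and the drag it produces scales as $q^2/T$.

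({\it iii}) {\it In the degenerate limit, that is, with the collision integral evaluated to leading order in $T/T_F$,}
\begin{equation}
\Gamma_c=A\,\delta\omega\,\frac{T}{T_F},\qquad4.80<A<4.88 .
\label{main}
\end{equation}

At this order~\cite{brooker} all momenta in the angular factors equal the local Fermi momentum $p_F({\bf r})$, and the $\xi$ integrals run over the whole line. The factor $p_{\min}/p_1$ becomes 1, so the collision operator does not depend on ${\bf r}$. The loss term is $L_{11}=\nu_0(1+\xi^2/\pi^2)$.

Consider $\chi=z\,h(\xi)$ with $h$ even. Both $L_{12}$ and $L_{13}$ map $h$ to the convolution $(2\nu_0/\pi^2)\,g*g*h$. On $\chi=p_zh(\xi)$ they acquire the additional factors $\langle\cos\theta_{12}\rangle$ and $\langle\cos\theta_{13}\rangle$, where $\theta_{1j}$ is the angle between ${\bf p}_1$ and ${\bf p}_j$. Since $q$ is uniform on $[0,2p_F]$, we have $\langle\cos\theta_{13}\rangle=1/3$. Momentum conservation then gives $\langle\cos\theta_{12}\rangle=-1/3$.

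Let $s$ be the Fourier variable conjugate to $\xi/\pi$. Convolution with $g$ becomes multiplication by $\pi\sech s$. By Eq.~(\ref{L}), $C$ acts in the same way on $zh$ and $p_zh$. The operator $D$ annihilates $zh$ and acts on $p_zh$ as $\frac43\nu_0\sech^2s$. The projection of $p_z$ on ${\cal R}$ is $(p_z+i\omega z)/2$.

The functions $(p_z+i\omega z)h$ therefore form an invariant space. In units of $\nu_0$, and on even functions of $s$,
\begin{equation}
C=-\partial_s^2+1-2\sech^2s,\qquad2D=\tfrac43\sech^2s .
\label{PT}
\end{equation}
Here $\phi_0=\sech s/\sqrt2$ and $\gamma_0=4/9$. Repeated action of $D$ on $\phi_0$ generates the whole space, which is thus ${\cal H}$.

The proof of ({\it i}) still applies. The operator $D$ is now compact relative to $C$, the resolvent kernel of $C$ is $O(|\lambda|^{-1/2})$ at large $|\lambda|$, and $\sech s$ is square integrable. So $B$ is again compact and vanishes as $|\lambda|\to\infty$. By Eq.~(\ref{low}), $A=2/\Delta_c$ in these units. It remains to bound $\Delta_c$ on both sides.

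For the lower bound take $\psi=\sech^\sigma s$ with complex $\sigma$ and ${\rm Re}\,\sigma>0$. With $\zeta=1-\sigma^2$,
\[
(\zeta-C)\psi=\alpha K^2\psi,\qquad\alpha=\tfrac34[2-\sigma(\sigma+1)].
\]
So $K\psi$ is an eigenvector of $K(\zeta-C)^{-1}K$ with eigenvalue $1/\alpha$, and $\beta({\rm Im}\,\zeta)\ge{\rm Re}(1/\alpha)$. The last quantity exceeds 1 when $|\sigma(\sigma+1)-\frac43|^2<\frac49$. For $\sigma=0.81-0.253\,i$ this squared modulus is less than $0.4442$, and ${\rm Im}\,\zeta=0.40986$. Hence
\begin{equation}
\Delta_c>0.40986 .
\label{lower}
\end{equation}

For the upper bound, suppose that $\Delta\ge0.41$ and that $B(\lambda,\Delta)$ has an eigenvalue at least 1. Besides $\phi_0$, the even spectrum of $C$ consists of the continuum $c=1+k^2$, $k>0$, with states
\[
\psi_k=\frac{k\cos ks-\tanh s\,\sin ks}{\sqrt{\pi(1+k^2)}} .
\]
Direct integration gives
\[
\int\psi_k^2\sech^2s\,ds=\frac1\pi\left[\frac{k^2+1/3}{k^2+1}-\frac{\pi k}{3\sinh\pi k}\right].
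\]

We first exclude $\lambda\ge1$. The contribution of $\phi_0$ to $B$ has norm $\frac89\lambda/(\lambda^2+\Delta^2)\le0.77\lambda^{-1/2}$, because $\lambda^{3/2}/(\lambda^2+0.41^2)$ decreases for $\lambda\ge1$. The continuum contributes positively only for $k<k_0=\sqrt{\lambda-1}$. For $Y>0$,
\[
\frac{Y}{Y^2+\Delta^2}\le\frac{3^{3/4}}{4\sqrt{\Delta Y}}<\frac{0.9}{\sqrt Y}.
\]
The trace of the positive continuum part is therefore at most
\[
\frac{1.2}{\pi}\int_0^{k_0}\frac{k^2+1/3}{k^2+1}\,\frac{dk}{\sqrt{k_0^2-k^2}}\le0.6-0.4\lambda^{-1/2}.
\]
Adding the two contributions gives $B\le0.97$, a contradiction.

For $\lambda<1$ the whole continuum contributes negatively. Dropping it shows that $\Delta^2\le\lambda(\frac89-\lambda)\le\lambda(1-\lambda)$. For $c\ge1$ we then have
\[
\frac{c-\lambda}{(c-\lambda)^2+\Delta^2}\ge\frac1{c-\lambda+\Delta^2/(1-\lambda)}\ge\frac1c .
\]
For any $\varphi\perp\phi_0$, the Cauchy--Schwarz inequality gives $C^{-1}\ge|\varphi\rangle\langle\varphi|/\langle\varphi,C\varphi\rangle$ on the continuum. Using also $\lambda/(\lambda^2+\Delta^2)\le1/2\Delta$, we find
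\[
B\le\frac{|K\phi_0\rangle\langle K\phi_0|}{2\Delta}-Q,\qquad
Q=\frac{|K\varphi\rangle\langle K\varphi|}{\langle\varphi,C\varphi\rangle}.
\]
An eigenvalue at least 1 requires $2\Delta\le\langle K\phi_0,(1+Q)^{-1}K\phi_0\rangle$, that is,
\begin{equation}
2\Delta\le\frac89-\frac{\langle\phi_0,2D\varphi\rangle^2}{\langle\varphi,(C+2D)\varphi\rangle}.
\end{equation}

Choose $\varphi=\phi_0\,(\ln\sech s+1-\ln2)$. With $t=\tanh s$ we have $\phi_0^2\,ds=dt/2$. The required integrals follow by differentiating $\int_0^1(1-t^2)^r dt=\sqrt\pi\,\Gamma(r+1)/[2\Gamma(r+\frac32)]$ with respect to $r$:
\begin{gather*}
\langle\phi_0,\varphi\rangle=0,\qquad\langle\varphi,C\varphi\rangle=\tfrac13,\\
\langle\phi_0,2D\varphi\rangle=\tfrac4{27},\qquad\langle\varphi,2D\varphi\rangle=\tfrac{64-6\pi^2}{81}.
\end{gather*}
Therefore
\begin{equation}
\Delta_c\le\frac49-\frac{8}{9(91-6\pi^2)}<0.41648 .
\label{upper}
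\end{equation}
Equations~(\ref{lower}) and~(\ref{upper}) prove Eq.~(\ref{main}). The method of moments gives $\Delta_c=4/9$ and $A=4.5$, so it underestimates the threshold by 6 to 8 percent.

Reference~\cite{toschi} also proposed unlocking the clouds by cooling at fixed scattering length, which required temperatures below those simulated. Our bounds on $\Delta_c/\nu_0$ locate this transition, whenever it falls in the degenerate regime, at
\begin{equation}
k_BT\simeq\frac{0.44}{|a|}\left(\frac{\hbar^3\,\delta\omega}{m}\right)^{1/2}.
\end{equation}
This temperature does not depend on the atom number or on the mean trap frequencies.

Three limitations remain. Strict monotonicity at all temperatures is proved for $\eta$, and hence for $\Gamma_c^{(0)}$; for the exact $\Gamma_c$ at intermediate temperatures we have only Eq.~(\ref{compare}), whose constants are far from optimal. The coefficient $A$ belongs to the leading-order collision integral, and we have not bounded the corrections at finite $T/T_F$, where other parts of ${\cal R}$ are admixed; the linear scaling follows from ({\it ii}) without that expansion. Finally, a finite $\delta\omega/\omega$ and the mean field, both present in Ref.~\cite{toschi}, are expected to round the exceptional point into a crossover.

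\end{document}
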